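\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{The Amicability Graph of Knots Has Diameter Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two knots in $S^3$ are amicable if each is a simple closed curve on a minimal genus Seifert surface of the other. Ozawa asked whether every non-trivial knot is amicable to a knot other than itself, and whether the graph of amicable pairs is connected. We answer both questions affirmatively. In fact every vertex of this graph lies in arbitrarily large complete subgraphs, and the diameter is exactly three. The proof studies the curve that runs $N$ times over one band of an arbitrary Seifert surface and once over a dual band. When the first band has non-zero framing, this curve bounds a minimal genus Seifert surface containing a grid whose side grows linearly in $N$, while the curve itself can be drawn on a grid of side $O(N^{2/3})$.
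\end{abstract}

\maketitle

\section{Introduction}

Let $K$ and $J$ be non-trivial knots in $S^3$. Following Ozawa \cite{Ozawa}, we say that $K$ {\it hosts} $J$ if some minimal genus Seifert surface of $K$ contains a simple closed curve of knot type $J$. Two knots are {\it amicable} if each hosts the other. Every knot hosts itself, as a curve parallel to the boundary. The {\it amicability graph} $\mathcal{A}$ has a vertex for each non-trivial knot type and an edge for each pair of distinct amicable knots. This paper settles the following two questions \cite[Questions 1.1 and 1.2]{Ozawa}.

\medskip

\noindent {\it Is every non-trivial knot amicable to a knot other than itself? Is the graph $\mathcal{A}$ connected?}

\medskip

Each direction of the relation is easy to arrange on its own. Lyon \cite{Lyon} showed that every knot lies on the fiber surface of some torus knot. On the other hand, Ozawa showed that no single knot hosts all knots. He also gave an amicable pair consisting of a trefoil and a $(3,4)$ torus knot, and observed that connected sums of amicable pairs are amicable. The curves on the Seifert surfaces of the trefoil, the figure eight knot and certain other twist knots were studied by Baker \cite{Baker} and by Dey, King, Shaw, Tosun and Trace \cite{DKSTT}. In those cases one can find minimal genus Seifert surfaces for the curves by presenting them as positive or negative braid closures. On a general Seifert surface no such presentation exists (see Theorem~\ref{far}), and the main task is to control minimal genus surfaces without one.

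\subsection{Main Results.} Our answer to the two questions is the following.

\begin{theorem}\label{main}
Every non-trivial knot is amicable to infinitely many knots. The graph $\mathcal{A}$ is connected, and its diameter is exactly $3$.
\end{theorem}

The existence statements come from a more precise result.

\begin{theorem}\label{clique}
Let $K_1,\dots,K_r$ be non-trivial knots, not necessarily distinct. Then there are distinct non-trivial knots $L_1,\dots,L_r$, different from all the $K_j$, such that the $L_i$ are pairwise amicable and $L_i$ is amicable to $K_i$ for each $i$.
\end{theorem}

The knots $L_i$ are explicit. Let $F\subset S^3$ be a compact oriented surface, and let $a,b\subset F$ be oriented simple closed curves meeting transversely in one point. The {\it $(N,1)$ curve} $J_N$ is the simple closed curve of class $N[a]+[b]$ in a regular neighborhood of $a\cup b$ in $F$. In Section~\ref{prel} we define surfaces $H_1\subset H_2\subset\cdots\subset\R^3$, where $H_n$ is built over an $n\times n$ grid. The {\it size} $\sigma(L)$ of a knot $L$ is the least $n$ such that $H_n$ contains curves isotopic to $L$ and to its mirror image. It is always finite.

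\begin{theorem}\label{curves}
Suppose that the self-linking number $s=\lk(a,a^+)$ of $a$ in $F$ is non-zero. Then there are constants $c,c'>0$ such that the following hold for all sufficiently large $N$.
\begin{enumerate}
\item $\bigl|\,2g(J_N)-|s|N^2\bigr|\leq c'N$.
\item $J_N$ hosts every non-trivial knot $L$ with $\sigma(L)\leq cN$.
\item $\sigma(J_N)\leq c'N^{2/3}$.
\end{enumerate}
\end{theorem}

The lower bound on the diameter comes from an example.

\begin{theorem}\label{far}
There is a genus one knot $K^*$ that hosts no fibered knot. No knot is hosted by both $K^*$ and the right-handed trefoil.
\end{theorem}

\subsection{From $(N,1)$ curves to amicable knots.} Parts (2) and (3) of Theorem~\ref{curves} say that $J_N$ hosts knots much larger than itself. This is what makes the relation symmetric, and the first two theorems follow quickly.

\begin{proof}[Proof of Theorem~\ref{clique}]
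Let $F_i$ be a minimal genus Seifert surface for $K_i$, and take curves $a,b\subset F_i$ meeting once. The integers $\lk(a,b^+)$ and $\lk(b,a^+)$ differ by one, so their sum is odd. Hence at least one of the classes $[a]$, $[b]$, $[a]+[b]$ has non-zero self-linking. After changing the pair $a,b$, we may assume that $a$ has self-linking $s_i\neq 0$.

Choose positive integers $q_i$ for which the numbers $|s_i|q_i^2$ are distinct, and let $L_i$ be the $(q_iN,1)$ curve on $F_i$. Let $N$ be large. By Theorem~\ref{curves}(1), the genera of the $L_i$ are distinct and exceed those of the $K_j$. We have $\sigma(L_j)=O(N^{2/3})$ by part (3), and $\sigma(K_j)$ does not depend on $N$. By part (2), each $L_i$ therefore hosts every $L_j$ and every $K_j$. Finally, $K_i$ hosts $L_i$ by construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Taking $K_1=\dots=K_r=K$ in Theorem~\ref{clique} shows that $K$ lies in a complete subgraph with $r+1$ vertices, for every $r$. Taking $r=2$ gives a path $K_1,L_1,L_2,K_2$ between any two vertices. Two knots at distance at most two host a common knot, so the knots in Theorem~\ref{far} are at distance exactly three.
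\end{proof}

Section~\ref{prel} defines the surfaces $H_n$ and states the classical results that we need. Section~\ref{sec:curves} proves Theorem~\ref{curves}. There we build a Seifert surface for $J_N$ that contains a grid with about $|s|N^2$ cells and whose genus is within $O(N)$ of the minimum. We then lower the genus step by step, and show that a large square of the grid survives. Section~\ref{sec:far} proves Theorem~\ref{far}.

\section{Preliminaries}\label{prel}

Knots are smooth, and knot types are taken up to ambient isotopy. Seifert surfaces are connected and oriented. When convenient we regard them as properly embedded in the knot exterior. We write $e(t)=\exp(2\pi i t)$.

Fix a smooth function $\beta\colon[0,3]\to[0,1]$ with $\beta=0$ on $[0,1]$, $\beta=1$ on $[2,3]$, $\beta'>0$ on $(1,2)$ and $\beta(3/2)=1/2$. On $\R^2\times[0,3]$ put
\begin{equation}\label{eq:f}
f(x,y,r)=\beta(r)\,e(x)+(1-\beta(r))\,e(y).
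\end{equation}
Let $H$ be the set where $f$ is real and positive. It is a smooth surface, because $f(x+t,y+t,r)=e(t)f(x,y,r)$. It is invariant under translation by $\Z^2$. For all $i,j\in\Z$ it contains
\begin{itemize}
\item the {\it lower wall} $\{y=j,\ r\leq 1\}$,
\item the {\it upper wall} $\{x=i,\ r\geq 2\}$, and
\item the {\it post} $\{(i,j)\}\times[1,2]$ joining these two walls.
\end{itemize}
Let $H_n\subset H$ consist of the parts of the walls in the box $[-\frac14,n+\frac14]^2\times[\frac12,\frac52]$, together with a narrow strip of $H$ along each post in this box. It is a compact connected surface. We take the strips narrow enough that they stay in the box and $f\geq 1/2$ on $H_n$. This is the familiar description of the fiber surface of a torus link by two families of parallel disks \cite{Lyon, Rudolph}, although we will not use that fact.

A diagram of a knot or tangle is {\it rectilinear} if its arcs run along the lines of the integer grid in the $(x,y)$-plane and meet only in transverse crossings. It is {\it good} if at every crossing the vertical arc, the one parallel to the $y$-axis, passes over the horizontal arc. A rectilinear diagram can be made good at the cost of scaling it by an absolute constant: rotate each offending crossing through a right angle inside a small square.

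A good diagram in $[0,n]^2$ {\it lifts} to $H_n$. Horizontal segments go in the lower walls, vertical segments go in the upper walls, and at each corner the curve follows a post. The lift has the given diagram as its projection, so $\sigma(L)$ is finite for every knot $L$. This is essentially Lyon's theorem, expressed through the grid diagrams of \cite{Cromwell}.

We will use three classical results. The first is Bennequin's inequality \cite{Bennequin}. It applies to arbitrary diagrams because any diagram can be turned into a closed braid with the same writhe and the same number of Seifert circles \cite{Yamada}.

\begin{theorem}[Bennequin, Yamada]\label{bennequin}
If a knot $J$ has a diagram with writhe $w$ and $l$ Seifert circles, then $2g(J)-1\geq |w|-l$.
\end{theorem}

\begin{theorem}[Scharlemann--Thompson \cite{ST}]\label{st}
If a Seifert surface $\Sigma$ of a knot does not have minimal genus, then the knot has a Seifert surface of smaller genus that is disjoint from $\Sigma$ in the knot exterior.
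\end{theorem}

\begin{theorem}[Waldhausen]\label{wald}
Let $P$ be a compact connected orientable surface. Let $R\subset P\times[0,1]$ be a connected, orientable, properly embedded incompressible surface whose boundary is a non-empty union of level circles in $\partial P\times(0,1)$. Then either $R$ is an annulus parallel into $\partial P\times[0,1]$, or $R$ is isotopic to $P\times\{\frac12\}$ by an isotopy keeping $\partial R$ in $\partial P\times(0,1)$.
\end{theorem}

The last statement follows from \cite[Proposition 3.1]{Waldhausen}. After its boundary is slid into $P\times\{1\}$, the surface $R$ is parallel to a subsurface of $P\times\{1\}$ bounded by curves parallel to $\partial P$.

\section{The $(N,1)$ Curves}\label{sec:curves}

This section proves Theorem~\ref{curves}. Part (1) occupies Sections~\ref{lower} and \ref{upper}, part (2) is in Section~\ref{descent}, and part (3) is in Section~\ref{small}. We fix $F$, $a$ and $b$ with $s\neq0$, and we assume that $N$ is large. Implied constants depend only on $F$, $a$ and $b$.

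\subsection{A lower bound for the genus}\label{lower}
Let $F_0$ be a regular neighborhood of $a\cup b$ in $F$. Since $F_0$ is orientable, we can trade the twists in its bands for curls. Thus $F_0$ is isotopic to the flat (blackboard) thickening of a diagram $\mathcal{D}$ of the graph $a\cup b$. We estimate the genus of $J_N$ by counting crossings and Seifert circles, as is done for curves on twist knot surfaces in \cite{Baker, DKSTT}.

\begin{proposition}\label{lowerbound}
We have $2g(J_N)\geq |s|N^2-O(N)$.
\end{proposition}

\begin{proof}
The diagram $\mathcal{D}$ gives a diagram of $J_N$ with $N$ coherently oriented strands along $a$ and one strand along $b$. Its writhe is the self-linking number of $N[a]+[b]$, which is $sN^2+O(N)$.

Its crossings are grouped into rectangular arrays, one for each crossing of $\mathcal{D}$. In suitable coordinates, all strands in an array point either to the right or upward. Hence no Seifert circle is contained in an array. Outside the arrays the diagram consists of $O(N)$ arcs, so there are $O(N)$ Seifert circles. Now apply Theorem~\ref{bennequin}.
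\end{proof}

\subsection{A Seifert surface of almost minimal genus}\label{upper}
We first write $J_N$ as a band sum. Let $A\subset F$ be an annular neighborhood of $a$. Then $J_N$ is obtained from $b$ by replacing the arc $b\cap A$ with a spiral that has the same endpoints and makes $N$ turns. Thicken $A$ to one side of $F$ to get a solid torus $U$, so that $b\cap A$ is part of a meridian of $\partial U$. Let $\delta$ be the rest of this meridian.

The spiral together with $\delta$ is a curve $C\subset\partial U$ of class $N\lambda\pm\mu$, where $\lambda$ is parallel to $a$ and $\mu$ is the positive meridian. The two sides of $F$ give opposite signs, and we use the side that gives $N\lambda+\mu$. Let $b'$ be the knot $(b\setminus A)\cup\delta$, pushed slightly off $U$. Then $J_N$ is an oriented band sum of $C$ and $b'$. The core $\rho$ of the band is a short arc that leaves $\partial U$ normally at a point of $\delta$. Neither $b'$ nor $\rho$ depends on $N$, and the band may be made as narrow as we like.

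Let $V\supset U$ be a slightly larger concentric solid torus, disjoint from $b'$. Give it coordinates $(u,v,r)$, where $u\in\R/\Z$ is longitudinal and $(r,v)\in[0,3]\times\R/\Z$ are polar coordinates on the meridian disk. We arrange that $U=\{r\leq\frac32\}$, that $\lambda$ and $\mu$ are the $u$- and $v$-directions, and that $\rho\cap V=\{u=v=0,\ r\geq \frac32\}$. After an isotopy of $V$ that preserves $r$ and fixes $\rho$ and $\partial V$, we have
\[
C=\{r=\tfrac32,\ u=Nv\}.
\]

Put $\ell=\lk(a,b')$, $k=Ns+\ell$ and $d=N(k+1)$. Then $|d|=|s|N^2+O(N)$. Define
\begin{equation}\label{eq:xy}
x=ku+Nv+\tfrac12,\qquad y=(k+1)u.
\end{equation}
With this substitution, \eqref{eq:f} is a smooth function $f\colon V\to\mathbb{C}$. It has $0$ as a regular value, and $f^{-1}(0)=C$. The flow
\[
\varphi_t(u,v,r)=(u+Nt/d,\ v+t/d,\ r)
\]
adds $t$ to both $x$ and $y$, so $f\circ\varphi_t=e(t)f$.

For small $\varepsilon>0$, the set $\{|f|\leq\varepsilon\}$ is a flow-invariant tubular neighborhood of $C$, which we call the {\it tube}. Let $M=\{|f|\geq\varepsilon\}$. The map $\theta=\frac{1}{2\pi}\arg f\colon M\to\R/\Z$ is a fibration. Its {\it pages} $G_t=\theta^{-1}(t)$ satisfy $G_t=\varphi_t(G_0)$. We record four properties.

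\begin{enumerate}
\item[(a)] On $\partial V$ we have $\theta=x$. The map $\theta$ takes the values $k$ and $N$ on $\lambda$ and $\mu$, and these are their linking numbers with $C\cup b'$. Since $\lambda$ and $\mu$ span $H_1(M;\mathbb{Q})$, the map $\theta$ induces the linking number with $C\cup b'$.
\item[(b)] The map $\theta$ has degree one on a meridian of the tube. So each page is connected, and extends across the tube to have $C$ as a boundary component.
\item[(c)] The part of a page with $r\geq1$ is a $|d|$-fold cover of the orbit space of $M\cap\{r\geq1\}$, which is an annulus with a disk removed. The part with $r\leq 1$ consists of $|k+1|$ disks. Hence $\chi(G_t)=-|d|+|k+1|$.
\item[(d)] On $\rho\cap M$ we have $f=1-2\beta(r)<0$. So this arc lies in $G_{1/2}$ and misses $G_0$.
\end{enumerate}

The formulas \eqref{eq:xy} identify each torus $\{r=\text{const}>0\}$ with $\R^2/\Lambda$, where $\Lambda\subset\Z^2$ is the lattice of index $|d|$ generated by $(k,k+1)$ and $(N,0)$. The arc $\rho\cap V$ lies over the point $p=(\frac12,0)$. Let $Z\subset V$ be the set of points lying over the closed disk of radius $\frac14$ about $p$. We make the band so narrow that it meets $V$ inside $Z$. We choose the exterior $X$ of $J_N$ so that it coincides with $M$ in $V\setminus Z$.

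\begin{proposition}\label{upperbound}
The knot $J_N$ has a Seifert surface $\Sigma_0$ that coincides with $G_0$ in $M\setminus Z$ and satisfies $2g(\Sigma_0)\leq|s|N^2+O(N)$.
\end{proposition}

\begin{proof}
Let $E$ be the complement of the interiors of $V$ and of a tubular neighborhood of $b'$. The arc $\rho'=\rho\cap E$ joins the two boundary tori of $E$. The linking numbers with $a$ and with $b'$ are induced by smooth maps $E\to\R/\Z$. By the homotopy extension property, we may take both maps to be linear on each boundary torus and zero on $\rho'$. Let $S_a$ and $S_b$ be preimages of non-zero regular values, transverse to each other. These oriented surfaces miss $\rho'$ and do not depend on $N$.

Let $S$ be the oriented cut-and-paste sum of $S_b$ and $N$ parallel copies of $S_a$. It misses $\rho'$, it has $O(N)$ components, and
\[
\chi(S)=N\chi(S_a)+\chi(S_b).
\]
It is dual to the linking number with $C\cup b'$, and it meets each boundary torus in coherently oriented parallel essential curves. Near $b'$ its boundary is therefore a single longitude, which we join to $b'$ by an annulus missing the interior of $\rho$.

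By (a), the curves $S\cap\partial V$ are isotopic to $G_0\cap\partial V$, with matching co-orientations. Both systems miss the endpoint of $\rho'$, and we can choose the isotopy of $\partial V$ so that it returns this point to itself. Composing with translations of the torus, we can make the isotopy fix the point throughout. We use it to adjust $S$ in a collar, keeping $S$ disjoint from $\rho'$, so that $S\cap\partial V=G_0\cap\partial V$.

Extended across the tube, $G_0\cup S$ is now an oriented surface bounded by $C\cup b'$. By (d) it meets $\rho$ only in its endpoints, so it meets a sufficiently narrow band only in the two ends of the band. Attach the band and discard the $O(N)$ closed components. The result is a Seifert surface $\Sigma_0$ for $J_N$. It contains $G_0$ by (b), and $\chi(\Sigma_0)\geq-|d|-O(N)$ by (c).
\end{proof}

Propositions~\ref{lowerbound} and \ref{upperbound} prove Theorem~\ref{curves}(1). They also show that
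\begin{equation}\label{eq:D}
D:=g(\Sigma_0)-g(J_N)=O(N).
\end{equation}

\subsection{Lowering the genus}\label{descent}
We now combine Theorem~\ref{st} with a product argument of a kind that is standard in sutured manifold theory; compare \cite{Gabai, Kobayashi}.

Let $\Sigma\subset X$ be a Seifert surface, and let $X_\Sigma$ be $X$ cut open along $\Sigma$. A {\it product region} for $\Sigma$ is an embedded copy of $P\times[0,1]$ in $X_\Sigma$, where $P$ is a compact orientable surface, with the following properties. It meets the two copies of $\Sigma$ in $P\times\{0\}$ and $P\times\{1\}$ respectively. It meets $\partial X$ in $\alpha\times[0,1]$, where $\alpha\subset\partial P$ is a union of disjoint arcs. Finally, every component of $P$ meets $\alpha$.

\begin{lemma}\label{onestep}
Suppose that $\Sigma$ does not have minimal genus and that $P\times[0,1]$ is a product region for $\Sigma$. Then there is a Seifert surface $\Sigma'$ disjoint from $\Sigma$ such that $g(\Sigma')<g(\Sigma)$ and $\Sigma'\cap(P\times[0,1])=P\times\{\frac12\}$.
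\end{lemma}

\begin{proof}
Let $Y=\overline{(\partial P\setminus\alpha)}\times[0,1]$, which is a union of disks and annuli. Consider the Seifert surfaces $\Sigma'$ that are disjoint from $\Sigma$, are transverse to $Y$, and meet $\alpha\times[0,1]$ in $\alpha\times\{\frac12\}$. Any Seifert surface disjoint from $\Sigma$ can be isotoped to one of these, since its boundary is a core of the annulus $\partial X\setminus\partial\Sigma$. Choose $\Sigma'$ to minimize first the genus and then the number of components of $\Sigma'\cap Y$. By Theorem~\ref{st}, $g(\Sigma')<g(\Sigma)$.

Let $\Delta$ be a disk in the interior of $X_\Sigma$ with $\Delta\cap\Sigma'=\partial\Delta$. Then $\partial\Delta$ bounds a disk $\Delta'$ in $\Sigma'$. Otherwise, compressing along $\Delta$ and discarding any closed component would lower the genus. Moreover, replacing $\Delta'$ by $\Delta$ gives another Seifert surface of the same genus. This has two consequences.

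First, no circle of $\Sigma'\cap Y$ bounds a disk in $Y$, since an innermost such disk would let us reduce $\Sigma'\cap Y$. Hence $\Sigma'$ meets each disk of $Y$ in a single arc, and each annulus of $Y$ in essential circles. After an isotopy, the boundary of $R=\Sigma'\cap(P\times[0,1])$ consists of level circles. There is exactly one such circle over each component of $\partial P$ that meets $\alpha$.

Second, $R$ is incompressible in $P\times[0,1]$. Indeed, for a compressing disk $\Delta$ the disk $\Delta'$ is not contained in $R$. So it meets $Y$, and the replacement again reduces $\Sigma'\cap Y$.

Now apply Theorem~\ref{wald} to the components of $R$, none of which is closed. An annulus parallel into $\partial P\times[0,1]$ has two boundary circles over one component of $\partial P$, so it is parallel into an annulus of $Y$. An outermost such annulus could be pushed across $Y$, contrary to minimality. Thus every component of $R$ is isotopic to a level surface. Since each component of $P$ meets $\alpha$, exactly one component of $R$ lies over it. An isotopy now makes $R=P\times\{\frac12\}$.
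\end{proof}

The flow supplies a product region for each successive surface, provided we allow one unit of time for each step.

\begin{proposition}\label{survive}
Let $P\subset G_0\setminus\partial V$ be a compact connected subsurface that meets the tube. Suppose that $\varphi_t(P)\cap Z=\emptyset$ for $0\leq t\leq D+1$. Then some minimal genus Seifert surface of $J_N$ contains $\varphi_t(P)$ for some $t$.
\end{proposition}

\begin{proof}
Put $P_D=P$. For $j=D-1,\dots,0$, let $P_j\subset G_0\setminus\partial V$ be a compact subsurface that is a small neighborhood of $P_{j+1}\cup\varphi_1(P_{j+1})$ in $G_0$. We can arrange that every component of each $P_j$ meets the tube. Let
\[
\Omega_j=\bigcup_{j/2\,\leq\, t\,\leq\, j/2+1}\varphi_t(P_j).
\]
If the neighborhoods are small enough, then $\Omega_0$ misses $Z$. In particular $\Omega_0\subset X$, and $P_j$ meets the tube in arcs. Also, $\Omega_j$ is a neighborhood of $\Omega_{j+1}$ in $X$. To see this, note that the first half of $\Omega_{j+1}$ is swept out by $P_{j+1}$ during the time interval $[\frac{j+1}{2},\frac j2+1]$, and the second half by $\varphi_1(P_{j+1})$ during $[\frac j2,\frac{j+1}{2}]$.

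We construct Seifert surfaces $\Sigma_j$ such that $g(\Sigma_j)\leq g(\Sigma_0)-j$ and $\Sigma_j$ coincides with $G_{j/2}$ in a neighborhood of $\Omega_j$. Proposition~\ref{upperbound} provides $\Sigma_0$. Suppose that $\Sigma_j$ has been constructed and does not have minimal genus. Then $j<D$. Since $\theta\circ\varphi_t=\theta+t$, the map
\[
P_j\times[0,1]\to X,\qquad (z,t)\mapsto\varphi_{j/2+t}(z)
\]
is injective for $0\leq t<1$, and it meets $\Sigma_j$ exactly when $t=0$ or $t=1$, from opposite sides. It therefore defines a product region for $\Sigma_j$. Lemma~\ref{onestep} gives a Seifert surface $\Sigma_{j+1}$ of smaller genus with
\[
\Sigma_{j+1}\cap\Omega_j=\varphi_{(j+1)/2}(P_j)=G_{(j+1)/2}\cap\Omega_j.
\]
This completes the inductive step.

For some $j\leq D$ the surface $\Sigma_j$ has minimal genus, and it contains $\varphi_{j/2}(P_j)\supset\varphi_{j/2}(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curves}(2)]
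Recall that $|d|=|s|N^2+O(N)$ and $|k+1|=|s|N+O(1)$. By \eqref{eq:D}, there is a constant $c>0$ such that, for all large $N$, the integer $n=\lfloor cN\rfloor$ satisfies
\begin{equation}\label{eq:n}
n+2<\min(N,|k+1|)\qquad\text{and}\qquad(2n+4)(n+D+4)<|d|.
\end{equation}
Every non-zero vector $(x,y)\in\Lambda$ has $|y|\geq|k+1|$ or $|x|\geq N$. So by the first inequality, every translate of the square $Q=[-1,n+1]^2$ embeds in $\R^2/\Lambda$.

Let $W$ be the union of the squares $Q+(t,t)$ for $0\leq t\leq D+1$. The points of $p+\Z^2$ in $W$ lie on at most $2n+4$ lines $x-y=\text{const}$, with at most $n+D+4$ points on each line. Since $\Z^2/\Lambda$ has $|d|$ elements, the second inequality in \eqref{eq:n} gives $w\in\Z^2$ such that $w+W$ misses $p+\Lambda$.

The box $(w+Q)\times[\frac12,\frac52]$ embeds in $V$, and this embedding carries $w+H_n$ into $G_0$. The page $G_0$ also contains the radial segment over the point $w+(0,\frac12)$ that runs from an upper wall down to the tube. Let $P$ be a small regular neighborhood in $G_0$ of the union of this segment and $w+H_n$. By the choice of $w$, the surface $P$ satisfies the hypotheses of Proposition~\ref{survive}. Hence a minimal genus Seifert surface of $J_N$ contains the image of $H_n$ under an embedding of a box in $S^3$.

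Such an embedding either preserves the types of all knots in the box or mirrors all of them. If $\sigma(L)\leq n$, then $H_n$ contains both $L$ and its mirror image. In either case the Seifert surface contains a curve of type $L$.
\end{proof}

\subsection{Drawing $J_N$ on a small grid}\label{small}
The diagram of Section~\ref{lower} gives only $\sigma(J_N)=O(N)$. To do better, we let many parallel strands share one grid line. The surface $H$ then forces some unwanted twisting on each bundle of strands. We undo it inside small boxes, and we pack the boxes in a square array.

\begin{proof}[Proof of Theorem~\ref{curves}(3)]
Let $h=\lceil N^{1/3}\rceil$. For large $N$ we have $h^2\leq N\leq h^3$, so we can write $N=m_1+\dots+m_{h^2}$ with $1\leq m_i\leq h$. We will draw $J_N$ on $H_n$ with $n=O(h^2)$. The same argument applies to the mirror image of $F_0$, so this suffices.

\medskip

{\it Step 1: The bundles.} We may assume that the fixed diagram $\mathcal{D}$ is rectilinear and good, with $a$ horizontal and $b$ vertical at the vertex $a\cap b$. Scale it by a large constant multiple of $h^2$, and replace $a$ by $h^2$ planar parallel copies $a_1,\dots,a_{h^2}$ lying on distinct grid lines. The new diagram is still good, and each $a_i$ has a bounded number of corners.

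Near the old vertex the $a_i$ form parallel horizontal lanes, which $b$ meets in turn. Surround each point $a_i\cap b$ by a box $B_i$. Then $J_N$ is obtained by replacing each arc $a_i\setminus B_i$ with $m_i$ planar parallel strands, and inserting in $B_i$ the crossingless tangle that joins these strands and $b$ into a spiral with $m_i$ turns. Indeed, the $h^2$ spirals concatenate to a single spiral with $N$ turns.

\medskip

{\it Step 2: Arranging the boxes.} Fix a large integer $\kappa$, independent of $N$. We enlarge each box to a square of side $\kappa h$, by a planar isotopy supported in a square of side $O(h^2)$ about the old vertex.

Divide the lanes into $h$ groups of $h$ consecutive lanes. Give each group a horizontal strip of height $O(h)$, and place its $h$ boxes side by side in this strip. Within a group, number the lanes from bottom to top and the boxes from left to right. Lane $i$ runs above boxes $1,\dots,i-1$, steps down to pass horizontally through box $i$, and steps down again to run below boxes $i+1,\dots,h$. This keeps the lanes disjoint and in order. At the left and right sides of the array, each lane returns to its original height by one further step. Doubling the scale leaves room for the arcs of $b$, which run between consecutive lanes.

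No crossing has been created, and the whole diagram lies in a square of side $O(h^2)$. The number of corners of each $a_i$ is bounded independently of $N$ and $\kappa$.

\medskip

{\it Step 3: Lifting the bundles.} Lift the diagram outside the boxes to $H$. Replace the lift of $a_i\setminus B_i$ with $m_i$ parallel strands in a narrow strip of $H$. At each end, these strands enter $B_i$ in a single lower wall, at different heights $r$. We separate them by sending them up $m_i$ consecutive posts, highest strand first. They then continue side by side, at a common height, in $m_i$ consecutive upper walls. From there on they are ordinary strands of a rectilinear diagram.

The $m_i$ strands, including these two fans, are parallel arcs on a single embedded ribbon in $\R^3$. Outside $B_i$ this ribbon is the narrow strip in $H$. At a fan it widens in the plane of the lower wall, follows that plane along the posts, and ends as a sheet parallel to the $(x,y)$-plane. Its core follows $a_i$ and has the prescribed crossings with the rest of the diagram.

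The ribbon therefore differs from the flat ribbon with the same core only by some number $\tau_i$ of half twists. It does not twist along a straight segment, and each corner and each fan contributes a bounded amount. By Step 2, $|\tau_i|$ is bounded independently of $N$ and $\kappa$.

\medskip

{\it Step 4: Filling the boxes.} In the rest of $B_i$, insert $-\tau_i$ half twists on the $m_i$ strands, followed by the crossingless tangle of Step 1. A half twist of either sign on $m_i$ strands has a rectilinear diagram in a square of side $O(m_i)$: let the strands turn a corner in reversed order. So the whole tangle has a rectilinear diagram, and hence a good one, in a square of side $O(h)$, with a constant independent of $\kappa$. If $\kappa$ is large enough, this diagram fits in $B_i$ together with the two fans, and we lift it to $H$.

The inserted twists cancel those of the ribbons. The resulting curve is therefore isotopic to $J_N$, and it lies on $H_n$ with $n=O(h^2)=O(N^{2/3})$.
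\end{proof}

\section{Knots at Distance Three}\label{sec:far}

It remains to prove Theorem~\ref{far}. We use winding numbers in a companion solid torus, as in the treatment of Whitehead doubles in \cite{DKSTT}. Here we need two companions, and we must account for every minimal genus Seifert surface.

\begin{proof}[Proof of Theorem~\ref{far}]
Let $O_0\cup O_1\cup O_2$ be the Borromean rings. For $i=1,2$, replace a tubular neighborhood of $O_i$ by a copy $E_i$ of the exterior of the hyperbolic knot $5_2$, interchanging meridian and longitude. Since $O_1\cup O_2$ is an unlink, the result is $S^3$. Let $K^*$ be the image of $O_0$.

The closure $V_i$ of the complement of $E_i$ is a solid torus whose core has type $5_2$. A curve $\gamma$ disjoint from $E_1\cup E_2$ has winding number $\lk(\gamma,O_i)$ in $V_i$. The tori $T_i=\partial E_i$ are incompressible in the exterior of $K^*$, since the Borromean rings are hyperbolic. So $K^*$ is non-trivial. The standard genus one surface bounded by $O_0$ in the complement of $O_1\cup O_2$ shows that $K^*$ has genus one and trivial Alexander polynomial. In particular $K^*$ is not fibered.

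Let $F$ be any genus one Seifert surface for $K^*$, isotoped to meet $T_1\cup T_2$ in as few curves as possible. We claim that it misses $E_1\cup E_2$. The intersection curves are essential in $F$ and in the tori, so none of the pieces into which they cut $F$ is a disk. No piece in $E_i$ is an annulus, since such an annulus would be boundary parallel and we could reduce the intersection.

Suppose that $F\cap E_i$ is non-empty. Since $\chi(F)=-1$, it is a single surface of Euler characteristic $-1$, and so it has an odd number of boundary curves. These are parallel and essential in $T_i$, so their total class in $H_1(T_i)$ is non-zero. But this class vanishes in $H_1(E_i)$, and in $H_1(V_i)$ it equals $\pm[K^*]=0$. This contradicts the isomorphism $H_1(T_i)\cong H_1(E_i)\oplus H_1(V_i)$ and proves the claim.

We may thus regard $F$ as a surface in the complement of $O_1\cup O_2$. The fundamental group of this complement is free on two meridians, and $\partial F$ represents their commutator. It also represents the commutator of a basis of $\pi_1(F)$. Comparing the two in the second lower central quotient, which is infinite cyclic, shows that the map $H_1(F)\to\Z^2$ given by linking numbers with $O_1$ and $O_2$ has determinant $\pm1$.

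Hence every non-separating simple closed curve $\gamma\subset F$ has non-zero winding number $w$ in $V_1$ or $V_2$. By Seifert's satellite formula \cite{Seifert}, its Alexander polynomial is divisible by
\[
\Delta_{5_2}(t^w)=2t^{2w}-3t^w+2.
\]
It is therefore not monic, and $\gamma$ is not fibered. A separating curve on $F$ is unknotted or parallel to $K^*$. So $K^*$ hosts no fibered knot.

The right-handed trefoil is fibered, so its minimal genus Seifert surface is unique. A separating curve on this surface is unknotted or a trefoil. Every non-separating curve on it is the closure of a negative braid \cite[Theorem 1.2(1)]{DKSTT} (see also \cite[Appendix B]{Baker}), and such knots are fibered \cite{Stallings}. Thus the trefoil hosts only fibered knots.
\end{proof}

\begin{remark}
The trefoil plays no special role. Ozawa \cite[Section 3]{Ozawa} shows that the knots hosted by a given knot $K$ have bounded tunnel number. Repeat the construction above with $5_2$ replaced by a hyperbolic knot whose rational Alexander module needs more generators than this bound. The rational Alexander module of a satellite with non-zero winding number needs at least as many generators as that of its companion \cite{LM}, and this number is a lower bound for the tunnel number. So $K$ hosts none of the non-separating curves on the genus one Seifert surfaces of the resulting knot $K^*$. It follows that $K\neq K^*$ and that the two knots are at distance three. Given Ozawa's bound, then, every vertex of $\mathcal{A}$ is at distance exactly three from some other vertex.
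\end{remark}

\end{document}
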